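\documentclass[a4paper,10pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqr}{\mathbb{F}_{q^r}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Arakelian--Borges bound\\ for curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arakelian and Borges bounded the number of points of a curve over several extensions of $\fq$ at once, using a determinant built from two Frobenius maps. This paper gives a short, self-contained proof of their theorem. The determinant is put in triangular form, and its diagonal entries are estimated by an elementary fact about power series. No Wronskian is evaluated, and no upper bound on the Frobenius orders is needed.
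\end{abstract}

\section{Introduction}

Upper bounds for the number of points on a curve over a finite field are basic tools in coding theory, finite geometry and number theory. Throughout, $\xx$ is a nonsingular, geometrically irreducible projective curve of genus $g$ over $\fq$, and $N_r=\#\xx(\fqr)$. The classical estimate is Weil's inequality
\[
N_r\leq q^r+1+2gq^{r/2}.
\]
In 1986, St\"ohr and Voloch \cite{SV} obtained bounds that depend on a morphism $\xx\to\mathbb{P}^n$ and are often sharper (see \cite{To} for an exposition). They constructed an effective divisor of known degree in which every rational point has large weight.

Arakelian and Borges \cite{AB} carried out such a construction with two Frobenius maps, of degrees $q^u$ and $q^m$. Their divisor $T_{u,m}$ gives a joint bound for $N_1$, $N_u$, $N_m$ and $N_{m-u}$ \cite[Theorem 4.4]{AB}. The difficult part is the inequality
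\begin{equation}\label{goal}
v_P(T_{u,m})\geq q^uj_1+(n-1)j_2\qquad\text{for }P\in\xx(\fq),
\end{equation}
where $j_0<\cdots<j_n$ are the orders at $P$. Their proof, the only one we know of, follows the pattern of \cite{SV} and has two stages. First, a Laplace expansion and a valuation formula for Wronskians give an estimate in which the Frobenius orders $\kappa_i$ are subtracted \cite[Propositions 2.3 and 4.1]{AB}. This loss is then controlled by the inequalities $\kappa_i\leq j_{i+2}-j_2$. These come from a criterion on determinants of binomial coefficients modulo the characteristic \cite[Proposition 4.2]{AB}, whose proof has to be adapted from \cite[Proposition 2.5]{SV}.

The proof given here needs neither stage. Column operations over the local ring at $P$ make the determinant triangular. One diagonal entry is then visibly of order at least $q^uj_1$, and we show that each of the last $n-1$ has order at least $j_2$. The reason is geometric. Each of these entries comes from a germ of a curve in $\xx\times\xx$ that contains both Frobenius graphs. This forces their common tangent to occur at least $j_2$ times in the tangent cone of the germ. Taking the derivative of order $\kappa_i$ amounts to removing $\kappa_i$ copies of the diagonal and then restricting to the diagonal. As the diagonal has a different tangent, nothing is lost, however large $\kappa_i$ is. The same argument handles the points over the extension fields. It does not use the standing assumption $\kappa_0=0$ of \cite[Remark 3.5]{AB}, and it also shows that the points over $\F_{q^u}$ and $\F_{q^m}$ always have weight at least $n-1$ (see Theorem \ref{mainbound}).

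The divisor and the final count are those of \cite{AB}, and the invariance argument is that of \cite[Proposition 2.2]{SV}. Comparing a function on $\xx\times\xx$ along the diagonal and along the graph of Frobenius is the idea of the Stepanov--Bombieri method \cite{Bo,vF}. Splitting a Wronskian along a filtration is familiar from the Pl\"ucker formulas (cf.\ \cite{La}), and the comparison of valuations below is the usual Newton polygon argument. The contribution of this paper is Proposition \ref{key} and its application to the diagonal entries.

Section 2 recalls the definitions and proves the fact about power series. Section 3 constructs $T_{u,m}$. In Section 4, the weights are estimated and the theorem is deduced. Section 5 shows that the estimates are sharp. No result of \cite{AB} or \cite{SV} is assumed.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $k$ is an algebraic closure of $\fq$, and $K=k(\xx)$. Points of $\xx$ are taken over $k$.
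\item $\OO_P$ is the local ring at $P$ and $v_P$ is its valuation. The valuation of $k[[t]]$ is $v$, with $v(0)=\infty$.
\item $D_t^{(\ell)}$ is the Hasse derivative of order $\ell$ with respect to $t$. Derivatives and powers of vectors are taken coordinatewise, and $a\cdot b=\sum a_ib_i$.
\item For $0\neq G\in k[[t,y]]$, the initial form $\ini(G)$ is the nonzero homogeneous part of $G$ of least degree. It satisfies $\ini(GH)=\ini(G)\ini(H)$.
\end{itemize}

\section{Preliminary results}

Fix a nondegenerate morphism $\phi=(f_0:\cdots:f_n):\xx\to\mathbb{P}^n$ over $\fq$, with $n\geq2$. Thus the coordinates of $f=(f_0,\ldots,f_n)$ lie in $\fq(\xx)$ and are linearly independent over $k$. Put $E=-\sum_P\min_i v_P(f_i)\,P$. Then $d=\deg E$ is the degree of the linear series of $\phi$.

We use two standard properties of Hasse derivatives. If $t$ and $x$ are separating variables and $h\in K$, the product and chain rules give
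\begin{equation}\label{rules}
D_x^{(\ell)}(hf)\in h\Big(\frac{dt}{dx}\Big)^{\ell}D_t^{(\ell)}f+\sum_{i<\ell}K\,D_t^{(i)}f .
\end{equation}
If $z\in k[[t]]$, Taylor's formula holds in $k[[t,y]]$:
\begin{equation}\label{taylor}
z(y)=\sum_{\ell\geq0}(D_t^{(\ell)}z)(t)\,(y-t)^{\ell}.
\end{equation}

To \emph{normalize at} $P$ means to divide $f$ by a coordinate of least valuation at $P$, and to take for $t$ a local parameter at $P$ lying in $\fq(\xx)$. Then $f_i\in\OO_P\subset k[[t]]$ for all $i$, and one of the $f_i$ equals $1$. If $P\in\xx(\fqr)$, these series have coefficients in $\fqr$, so
\begin{equation}\label{frob}
f^{q^r}=f(t^{q^r}).
\end{equation}
The \emph{orders at} $P$ are the valuations $0=j_0<j_1<\cdots<j_n$ of the nonzero $k$-linear combinations of the normalized $f_i$. Each $f_i-f_i(0)$ is a $k$-linear combination vanishing at $P$, and therefore
\begin{equation}\label{const}
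f(t)\equiv f(0)\pmod{t^{j_1}}.
\end{equation}

The \emph{order-sequence} $\epsilon_0<\cdots<\epsilon_n$ of $\phi$ lists the $\ell$ for which $D_t^{(\ell)}f$ is not in the $K$-span of the derivatives of lower order. By \eqref{rules}, it may be computed after normalizing at any $P$. In a basis of the form $f_i=t^{j_i}+\cdots$, the values at $P$ of $D_t^{(j_0)}f,\ldots,D_t^{(j_n)}f$ form a unitriangular matrix, so these vectors are independent over $K$. Hence the derivatives of $f$ span $K^{n+1}$, and
\begin{equation}\label{ej}
\epsilon_i\leq j_i\qquad(0\leq i\leq n).
\end{equation}

All the work in the proof is done by the next statement, which concerns power series only.

\begin{prop}\label{key}
Let $f\in k[[t]]^{n+1}$ have coordinates linearly independent over $k$, and let $j_0<\cdots<j_n$ be the valuations of their nonzero linear combinations. Let $0\leq s\leq n$ and $\kappa\geq0$. Suppose that $a\in k[[t]]^{n+1}$ satisfies
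\[
a\cdot f(t^Q)=0\ \text{ for $s$ distinct integers }Q>1,
\qquad
a\cdot D_t^{(\ell)}f=0\ \text{ for }0\leq\ell<\kappa .
\]
Then $v(a\cdot D_t^{(\kappa)}f)\geq j_s$.
\end{prop}

\begin{proof}
We may assume $a\neq0$. After a constant linear change of $f$ and the dual change of $a$, we may also assume $f_i=t^{j_i}+\cdots$. For an integer $\lambda\geq1$, call an index $i$ \emph{$\lambda$-minimal} if it minimizes
\[
v\big(a_i(t)f_i(t^\lambda)\big)=v(a_i)+\lambda j_i .
\]
Suppose that $i$ is $\lambda$-minimal and $i'$ is $\mu$-minimal, with $\lambda<\mu$. Adding the two inequalities that compare $i$ with $i'$ gives $(\mu-\lambda)(j_i-j_{i'})\geq0$, so $i\geq i'$. For each of the given $Q$ there are at least two $Q$-minimal indices, because the sum $a\cdot f(t^Q)$ vanishes. Thus, as $\lambda$ decreases, the least $\lambda$-minimal index never drops, and it rises each time $\lambda$ falls below one of the $Q$. It follows that every $1$-minimal index is at least $s$.

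Put $G(t,y)=a(t)\cdot f(y)$. The initial form of a nonzero summand $a_i(t)f_i(y)$ is a constant times $t^{v(a_i)}y^{j_i}$. These monomials are distinct and cannot cancel, so $\ini(G)$ is the sum of those initial forms for which $i$ is $1$-minimal. Hence $y^{j_s}$ divides $\ini(G)$.

On the other hand, \eqref{taylor} and the second hypothesis give
\[
G=(y-t)^{\kappa}H,\qquad\text{where }H\in k[[t,y]]\text{ and }H(t,t)=a\cdot D_t^{(\kappa)}f .
\]
Since $\ini(G)=(y-t)^\kappa\ini(H)$ and $y$ is prime to $y-t$, the monomial $y^{j_s}$ divides $\ini(H)$. So all terms of $H$ have total degree at least $j_s$, and $v(H(t,t))\geq j_s$.
\end{proof}

\section{The divisor $T_{u,m}$}

Fix coprime integers $m>u\geq1$ and a separating variable $t\in\fq(\xx)$. Consider the subspaces of $K^{n+1}$ given by
\[
S_{-1}=Kf^{q^m}+Kf^{q^u},\qquad S_\ell=S_{\ell-1}+K\,D_t^{(\ell)}f\quad(\ell\geq0).
\]
We have $\dim S_{-1}=2$, since the nonconstant function $f_1/f_0$ has different $q^m$-th and $q^u$-th powers. Also, $S_\ell=K^{n+1}$ for large $\ell$. So $S_\ell\neq S_{\ell-1}$ for exactly $n-1$ values $\kappa_0<\cdots<\kappa_{n-2}$ of $\ell$, and
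\begin{equation}\label{det}
\A:=\det\big(f^{q^m},\,f^{q^u},\,D_t^{(\kappa_0)}f,\ldots,D_t^{(\kappa_{n-2})}f\big)\neq0,
\end{equation}
where the vectors listed are the rows. By construction, the rows above $D_t^{(\kappa_i)}f$ span $S_{\kappa_i-1}$.

If another sequence $\rho_0<\cdots<\rho_{n-2}$ gives a nonzero determinant, then $\dim S_{\rho_i}\geq i+3$, so $\rho_i\geq\kappa_i$. Hence $(\kappa_0,\ldots,\kappa_{n-2})$ is the lexicographically least such sequence, which is how the \emph{$(q^u,q^m)$-Frobenius order-sequence} is defined in \cite{AB}.

\begin{defi}
With $\sigma=\kappa_0+\cdots+\kappa_{n-2}$, set
\[
T_{u,m}=\divi(\A)+\sigma\divi(dt)+(q^m+q^u+n-1)E .
\]
\end{defi}

This is the divisor of \cite[Definition 3.3]{AB}. Its degree is
\begin{equation}\label{deg}
\deg T_{u,m}=(2g-2)\sigma+(q^m+q^u+n-1)d .
\end{equation}

\begin{prop}\label{inv}
The $\kappa_i$ and $T_{u,m}$ do not change when $f$ is replaced by $hf$, with $h\in\fq(\xx)^*$, and $t$ by another separating variable $x\in\fq(\xx)$.
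\end{prop}

\begin{proof}
By \eqref{rules}, the spaces $S_\ell$ do not change, and the row $D_t^{(\kappa_i)}f$ is multiplied by $h(dt/dx)^{\kappa_i}$ modulo the rows above it. Thus $\A$ is multiplied by $h^{q^m+q^u+n-1}(dt/dx)^\sigma$. This is compensated in $T_{u,m}$, because $E$ becomes $E-\divi(h)$ and $\divi(dx)=\divi(dt)-\divi(dt/dx)$.
\end{proof}

\section{The bound for the number of rational points}

One estimate covers all points of $\xx$. Its case $s=2$ is \eqref{goal}.

\begin{prop}\label{weights}
Let $P\in\xx$ have orders $j_0,\ldots,j_n$, and let $s\in\{0,1,2\}$ be the number of $r\in\{u,m\}$ with $P\in\xx(\fqr)$. Then
\[
v_P(T_{u,m})\geq
\begin{cases}
(n-1)j_s+q^uj_1&\text{if }P\in\xx(\F_{q^{m-u}}),\\
(n-1)j_s&\text{otherwise.}
\end{cases}
\]
In particular, $T_{u,m}$ is effective.
\end{prop}

\begin{proof}
By Proposition \ref{inv} we may normalize at $P$. Then $v_P(T_{u,m})=v_P(\A)=v_P(\det M)$, where $M$ is the matrix over $\OO_P$ with rows
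\[
f^{q^m}-f^{q^u},\quad f^{q^u},\quad D_t^{(\kappa_0)}f,\quad\ldots,\quad D_t^{(\kappa_{n-2})}f .
\]
There is $U\in GL_{n+1}(\OO_P)$ such that $MU$ is lower triangular: move an entry of least valuation in the first row to the first column, use it to clear the rest of that row, and repeat on the remaining rows and columns. So $v_P(T_{u,m})$ is the sum of the valuations of the diagonal entries of $MU$, all of which lie in $\OO_P$.

Each of the last $n-1$ diagonal entries has the form $a\cdot D_t^{(\kappa_i)}f$, where $a$ is the corresponding column of $U$. By triangularity, $a$ is orthogonal to the rows of $M$ above $D_t^{(\kappa_i)}f$, and hence to $S_{\kappa_i-1}$. That is,
\[
a\cdot f^{q^m}=a\cdot f^{q^u}=0,\qquad a\cdot D_t^{(\ell)}f=0\quad(0\leq\ell<\kappa_i).
\]
By \eqref{frob} and Proposition \ref{key}, this entry has valuation at least $j_s$.

If $P\in\xx(\F_{q^{m-u}})$, then \eqref{frob} shows that the first row of $M$ is $\big(f(t^{q^{m-u}})-f(t)\big)^{q^u}$. By \eqref{const} it is divisible by $t^{q^uj_1}$, and hence so is the first diagonal entry of $MU$.
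\end{proof}

We now obtain \cite[Theorem 4.4]{AB}, together with lower bounds for $c_u$ and $c_m$. If some $\xx(\fqr)$ is empty, the term containing $c_r$ is read as $0$ and the bound on $c_r$ is vacuous.

\begin{thm}\label{mainbound}
Let $m>u\geq1$ be coprime. Let $\phi:\xx\to\mathbb{P}^n$, $n\geq2$, be a nondegenerate morphism over $\fq$ whose linear series has degree $d$, order-sequence $(\epsilon_i)$ and $(q^u,q^m)$-Frobenius order-sequence $(\kappa_i)$. Put $c_r=\min\{v_P(T_{u,m}):P\in\xx(\fqr)\}$. Then
\begin{multline}\label{main}
c_1N_1+c_u(N_u-N_1)+c_m(N_m-N_1)+c_{m-u}(N_{m-u}-N_1)\\
\leq(2g-2)\sum_{i=0}^{n-2}\kappa_i+(q^m+q^u+n-1)d .
\end{multline}
Moreover,
\[
c_1\geq q^u+\epsilon_2(n-1),\qquad c_{m-u}\geq q^u,\qquad c_u\geq n-1,\qquad c_m\geq n-1 .
\]
\end{thm}

\begin{proof}
The integers $u$, $m$, $m-u$ are pairwise coprime. Hence $\xx(\fq)$ and the three sets $\xx(\fqr)\setminus\xx(\fq)$, for $r=u,m,m-u$, are pairwise disjoint. As $T_{u,m}$ is effective, the sum of its weights over these four sets is at most its degree \eqref{deg}. This gives \eqref{main}.

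The lower bounds come from Proposition \ref{weights}, together with $j_1\geq1$ and $j_2\geq\epsilon_2$ (see \eqref{ej}). A point of $\xx(\fq)$ has $s=2$ and lies in $\xx(\F_{q^{m-u}})$, so its weight is at least $q^uj_1+(n-1)j_2$. A point of $\xx(\F_{q^{m-u}})$ has weight at least $q^uj_1$. A point of $\xx(\F_{q^u})$ or $\xx(\F_{q^m})$ has $s\geq1$, so its weight is at least $(n-1)j_1$.
\end{proof}

Substituting the four lower bounds in \eqref{main} gives an explicit form.

\begin{cor}\label{explicit}
Under the hypotheses of Theorem \ref{mainbound},
\[
(n-1)\big(N_u+N_m+(\epsilon_2-2)N_1\big)+q^uN_{m-u}\leq(2g-2)\sum_{i=0}^{n-2}\kappa_i+(q^m+q^u+n-1)d .
\]
\end{cor}

\begin{rem}
In \cite[Corollary 4.6]{AB}, the coefficient $n-1$ of $N_u$ and $N_m$ is obtained under the hypothesis that $\kappa_i=i$ for all $i$, which Corollary \ref{explicit} does not require. On the other hand, the estimates of \cite[Proposition 4.1]{AB} involve the higher orders at $P$ and can exceed those of Proposition \ref{weights}. They yield the correction terms in that corollary. They are not part of the theorem and are not reproved here.
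\end{rem}

\section{Examples}

The two examples below show that the weights in Proposition \ref{weights} are attained.

\begin{ex}
Take $\xx=\mathbb{P}^1$ and $f=(1,x,\ldots,x^n)$, so that $d=n$, $N_r=q^r+1$ and $j_i=\epsilon_i=i$ at every point. The left side in Corollary \ref{explicit} equals $n(q^m+q^u)+2(n-1)$. Since $\kappa_i\geq i$, the right side is at most
\[
-(n-1)(n-2)+n(q^m+q^u+n-1)=n(q^m+q^u)+2(n-1).
\]
Thus Proposition \ref{weights} is an equality at every point, for all $q$, $u$, $m$ and $n$.
\end{ex}

\begin{ex}
For a case with $j_2>2$, let $q=w^2$ and consider the Hermitian curve $x^{w+1}+y^{w+1}=1$, with $f=(1,x,y)$, $u=1$ and $m=2$. It has $w^3+1$ rational points, each with orders $(0,1,w+1)$. The Moore determinant $\det(f^{q^2},f^q,f)$ is nonzero, so $\kappa_0=0$ and
\[
\deg T_{1,2}=(w^4+w^2+1)(w+1)=(w^2+w+1)(w^3+1).
\]
Proposition \ref{weights} gives each rational point weight at least $qj_1+j_2=w^2+w+1$, and the degree shows that this is the exact weight.
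\end{ex}

\end{document}
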